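\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bN{\mathbb N}\def\bR{\mathbb R}
\def\bS{\mathbb S}\def\bZ{\mathbb Z}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\cQ{\mathcal Q}\def\cT{\mathcal T}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\Gh{\widehat G}\def\eps{\varepsilon}
\def\Op{\operatorname{Op}}\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}\def\Ind{\operatorname{Ind}}
\def\dive{\operatorname{div}}

\begin{document}

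\title{Defect measures for vector fields of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct microlocal defect measures for a finite family of weighted
vector fields on a compact manifold, and we determine exactly which measures
occur. They are trace-class-valued and live on the Helffer--Nourrigat cone
modulo dilations. The construction applies to all real-analytic families and
to smooth families of finite type, with no bracket-generating condition. It
also applies to H\"ormander families of step $r$ and class $C^{r-1}$. It
contains the existence theorem of Fermanian-Kammerer and Fischer on graded Lie
groups. Examples on the torus show that the result fails for general smooth
families and in the class $C^{r-2,1}$. As an application, we give a necessary
and sufficient condition for compensated compactness.
\end{abstract}

\maketitle
\tableofcontents

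\section{Introduction}

This article describes the loss of compactness of square integrable sequences
in the geometry defined by a family of vector fields. The Euclidean model is
the microlocal defect measure (MDM) of G\'erard \cite{Ge} and Tartar
\cite{Ta}. If $u_k\rightharpoonup0$ in $L^2$, then along a subsequence the
quantities $(Au_k,u_k)$, with $A$ a classical pseudo-differential operator of
order $0$, converge to the integral of the principal symbol of $A$ against a
positive measure on the cosphere bundle.

Fermanian-Kammerer and Fischer \cite[Theorem 6.2]{FF} proved the analogue on a
graded Lie group $G$. The sphere is replaced by the unitary dual $\Gh$ modulo
dilations, and the measure takes its values in the positive trace-class
operators. Their proof views the limit as a state on a $C^*$-algebra of
symbols. Such algebras have since been studied on filtered manifolds
\cite{Ew,FFF}. They have been constructed for all smooth vector fields
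satisfying H\"ormander's condition by Androulidakis, Mohsen and Yuncken
\cite{AMY}; see also \cite{Cr,Mo2,Mo3}. For those vector fields, the existence
of MDMs can be deduced from \cite{AMY} by the argument of \cite{FF}, and we
claim no novelty in that case.

All these calculi require smooth, bracket-generating vector fields. For
H\"ormander fields of limited regularity, lifting theorems and Poincar\'e
inequalities are known \cite{BBP,MM}. Without H\"ormander's condition, there is
a theory of singular integrals \cite{St}, and the Helffer--Nourrigat cone of a
singular foliation has been described \cite{Lo}. We know of no
representation-valued defect measure in either situation.

\medskip

Let $X_1,\dots,X_n$ be real vector fields on a compact manifold $M$, with
weights $d_1,\dots,d_n\in\bN$. The weight of an iterated bracket is the sum of
the weights of its entries. We treat the following cases, where
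$r\geq\max(2,d_1,\dots,d_n)$.
\begin{itemize}
\item[(a)] $M$ and the $X_j$ are real-analytic. Nothing else is assumed.
\item[(b)] The $X_j$ are smooth and of \emph{finite type}: every iterated
bracket is a $C^\infty(M)$-linear combination of those of weight at most $r$.
\item[(c)] The $X_j$ are of class $C^{r-1}$, and their brackets of weight at
most $r$ span the tangent space at every point.
\end{itemize}
No rank is assumed constant. When the weights are $1$, the regularity in (c)
is just what is needed for the brackets to be classically defined and
continuous.

Let $G$ be the free nilpotent group with generators of weights $d_j$,
truncated above weight $r$. Let $\bS$ be the set of pairs $(x,\pi)$, modulo
dilations, where $\pi\in\Gh$ is non-trivial and belongs to the cone of Helffer
and Nourrigat \cite{HN} at $x$. Put $\Lambda=(1+\sum X_j^*X_j)^{1/2}$. Our main
result, Theorem \ref{thm_main}, states that if $(u_k)$ is bounded in $L^2(M)$
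and $\Lambda^{-1}u_k\to0$, then along a subsequence
\begin{equation}\label{eq_intro}
(Au_k,u_k)\longrightarrow
\int_{\bS}\tr\big(\sigma_A(x,\dot\pi)\,\Gamma(x,\dot\pi)\big)\,d\gamma(x,\dot\pi)
\end{equation}
for a unique positive trace-class-valued measure $\Gamma d\gamma$. Conversely,
every such measure on $\bS$ arises in this way. The test operators $A$ form an
algebra which contains the continuous functions and, when the weights are $1$,
the Riesz transforms $X_j\Lambda^{-1}$. The condition $\Lambda^{-1}u_k\to0$ is
necessary for \eqref{eq_intro}. Under H\"ormander's condition it simply means
$u_k\rightharpoonup0$.

One would like such a theorem for every smooth family. Theorem \ref{thm_sharp}
shows that there is none: for $\partial_x$ and $a(x)\partial_y$ on the torus,
the Riesz transforms may generate, modulo compact operators, a $C^*$-algebra
which is not of type I. No graded group can then describe the defect. The same
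happens for fields of class $C^{r-2,1}$ whose brackets of length at most $r$
span uniformly almost everywhere. Thus finite type cannot be dropped in (b),
and continuity of the last brackets cannot be weakened to boundedness in (c).

\medskip

The difficulty is that no pseudo-differential calculus is available. We only
use the fact that, at each small scale $h$, the vector fields are close to an
action of $G$. This gives a semi-classical calculus with remainders $o(1)$.
These remainders cannot be summed over the scales. We assemble the scales
instead by an exact resolution of the identity, built from the resolvents of
the vector fields themselves.

Several ideas are borrowed. The use of states comes from \cite{FF}. Lifting to
a group goes back to Rothschild and Stein \cite{RS}, and its use for
Poincar\'e inequalities to Jerison \cite{Je}. The relation between operators of
order $0$ and a crossed product by dilations is due to Debord and Skandalis
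\cite{DS}, and was developed for graded groups by Ewert \cite{Ew}. Limits of
isotropy subalgebras and the type I property of $G\rtimes\bR^+$ are used in
Mohsen's work \cite{Mo1,Mo2}.

\medskip

Section \ref{sec_prel} collects the results that we quote and introduces
asymptotic actions, which cover (a), (b) and (c) together. Section
\ref{sec_semi} contains the analysis at one scale. Test operators and their
symbols are defined in Section \ref{sec_test}. The main theorem and the
counterexamples are proved in Section \ref{sec_main}, and Section
\ref{sec_app} deals with differential constraints.

\medskip

\noindent{\it Convention:} $M$ has no boundary and carries a smooth positive
density. The group $\bR^+=(0,\infty)$ carries the measure $ds/s$, and
$m(s)=\min(s,1/s)$. For a word $I=(i_1,\dots,i_\nu)$ we write $|I|=\nu$ and
$X_I=X_{i_1}\cdots X_{i_\nu}$. The notations $o(\cdot)$ and $O(\cdot)$ refer by
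default to $h\to0$.

\section{Preliminaries: graded groups and vector fields}\label{sec_prel}

In this section, we state the facts from representation theory that we need.
We then formulate our hypothesis on the vector fields and lift them to the
group.

\subsection{Representations and states}\label{subsec_facts}

Let $G$ be a graded Lie group with dilations $\delta_s$. We identify it with
its Lie algebra $\fg$ by the exponential map, and we assume that $\fg$ is
generated by elements $Y_j$ of weight $d_j$, $1\le j\le n$. Put
$\cL=-\sum Y_j^2$. For a unitary representation $\pi$, we set
$s\cdot\pi=\pi\circ\delta_s$ and $\pi(f)=\int f(g)\pi(g)\,dg$. For $Z\in\fg$ and
$f\in\cD(G)$, let $Z\cdot f=\partial_{t=0}f(e^{-tZ}\,\cdot)$, so that
$\pi(Z\cdot f)=\pi(Z)\pi(f)$. We denote by $f^{(s)}dg$ the image of $f\,dg$
under $\delta_s$.

\begin{itemize}
\item[(F1)] Kirillov's map $\ell\mapsto\pi_\ell$ induces a homeomorphism
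$\fg^*/G\to\Gh$ \cite{Br}. If $H=\exp\fh$ is a connected subgroup, the
representation $\lambda_H$ of $G$ on $L^2(G/H)$ is a direct integral of
non-zero multiples of the $\pi_\ell$, over the image of the Lebesgue class of
$\fh^\perp$ \cite{CGG}. Since $\pi\mapsto\|\pi(f)\|$ is lower semicontinuous,
$\|\lambda_H(f)\|=\sup_{\ell\in\fh^\perp}\|\pi_\ell(f)\|$.

\item[(F2)] The operator $\pi(\cL)$ is essentially self-adjoint on the
G\aa rding space \cite{NS}. There is $\mathbf r\in L^1(G)$ with
$\pi(\mathbf r)=(1+\pi(\cL))^{-1}$ for all $\pi$, and the heat kernel of $\cL$
is a Schwartz function \cite[Ch.~IV]{VSC}.

\item[(F3)] The exponential group $G\rtimes\bR^+$ is of type I. The minimum of
a homogeneous quasi-norm on a coadjoint orbit is a positive Borel function of
degree $1$ on $\Gh\setminus\{1\}$, so $\bR^+$ acts freely there with a Borel
transversal. By Mackey's theorem \cite[Ch.~6]{Fo}, the irreducible
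representations of $G\rtimes\bR^+$ which are non-trivial on $G$ are exactly
those induced from some $\pi\in\Gh\setminus\{1\}$, and $\pi$ is unique up to
dilation.

\item[(F4)] Let $\Sigma$ be a separable $C^*$-algebra of type I. A
\emph{positive trace-class-valued measure} on its spectrum is a finite measure
$\gamma$ together with a measurable field of operators $\Gamma\geq0$ such that
$\int\tr\Gamma\,d\gamma<\infty$. Two pairs are identified when
$\Gamma\,d\gamma/d\gamma_0$ is the same for a common dominating measure
$\gamma_0$. The formula $\omega(a)=\int\tr(\zeta(a)\Gamma(\zeta))\,d\gamma(\zeta)$
is a bijection between these measures and the positive functionals on $\Sigma$
(see \cite[\S8.6]{Di} and the argument of \cite[\S5.5]{FF}). Subalgebras and
quotients of $\Sigma$ are of type I, and the image of each irreducible
representation contains the compact operators \cite[\S\S4.3, 9.1]{Di}.
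\end{itemize}

We note two consequences of (F2). First, $(1+\cL)\cdot\cD(G)$ is dense in
$C^*(G)$. Otherwise its closure, a right ideal, would be annihilated by a pure
state \cite[2.9.5]{Di}, contradicting essential self-adjointness. Second,
$\mathbf r\,C^*(G)$ contains $\cD(G)$. Taking adjoints, the left translates of
$\mathbf r$ span a dense subspace of $C^*(G)$.

\subsection{Asymptotic actions}

From now on the $X_j$ are at least of class $C^1$. If $\beta$ is a linear map
from $\fg$ to vector fields, $\beta(x):\fg\to T_xM$ denotes its value at $x$.

\begin{definition}\label{def_action}
An \emph{asymptotic action} of $G$ for $(X_j,d_j)$ is a continuous family of
linear maps $\beta_h:\fg\to C^\infty(M,TM)$, $0<h\le h_0$, with the following
properties.
\begin{itemize}
\item[(A1)] $\|\beta_h(Z)\|_{C^1}=O(h)$ for every $Z\in\fg$.
\item[(A2)] $[\beta_h(Y),\beta_h(Z)](x)=\beta_h(x)\big([Y,Z]+e_h(x)(Y,Z)\big)$,
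where $e_h$ is a smooth function with values in the bilinear maps
$\fg\times\fg\to\fg$, and $\beta_h(Z_1)\cdots\beta_h(Z_l)e_h\to0$ uniformly for
all $l\geq0$ and all $Z_i\in\fg$.
\item[(A3)] $h^{d_j}X_j(x)=\beta_h(x)(Y_j+e_{j,h}(x))$, where
$e_{j,h}\in C^1(M,\fg)$, and $e_{j,h}$ and all the $\beta_h(Z)e_{j,h}$ tend to
$0$ uniformly.
\end{itemize}
The \emph{Helffer--Nourrigat cone} $\cT\subset M\times\fg^*$ is the set of
limits of sequences $(x_k,\xi_k\circ\beta_{h_k}(x_k))$ with $h_k\to0$ and
$\xi_k\in T^*_{x_k}M$.
\end{definition}

Let $\fg_{(r)}$ be the free Lie algebra on the $Y_j$ modulo the elements of
weight $>r$. Let $b$ be the linear map on $\fg_{(r)}$ which sends each bracket
of the $Y_j$ of weight at most $r$ to the same bracket of the $X_j$.

\begin{proposition}\label{prop_cases}
Case {\rm(a)} is contained in case {\rm(b)} for some $r$. In cases {\rm(b)} and
{\rm(c)} there is an asymptotic action with $\fg=\fg_{(r)}$, and its cone can be
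computed with $b\circ\delta_h$ in place of $\beta_h$. In case {\rm(b)} one can
take $e_{j,h}=0$.
\end{proposition}

\begin{proof}
The functions analytic near a closed cube form a Noetherian ring \cite{Fr}.
With a partition of unity, this gives the first assertion.

In case (b), take $\beta_h=b\circ\delta_h$. Let $Y,Z$ be homogeneous, of total
weight $w$. If $w\le r$, take $e_h(Y,Z)=0$. If $w>r$, then $[Y,Z]=0$ and
$[bY,bZ]=b(c)$ for some $c\in C^\infty(M,\fg)$. Take
$e_h(Y,Z)=h^w\delta_{1/h}c$, which is $O(h)$ in $C^\infty$.

In case (c), we mollify $X_j$ at scale $h$ in charts, with a kernel whose
moments of orders $1,\dots,r-1$ vanish. This gives smooth fields $X_j^h$ with
\[
\|X_j^h-X_j\|_{C^l}=o(h^{r-1-l})\quad(l\le r-1),\qquad
\|X_j^h\|_{C^l}=o(h^{r-1-l})\quad(l\geq r).
\]
Hence a product of derivatives of their coefficients, of total order at most
$l$, is $O(1)$ if $l\le r-1$ and $o(h^{r-1-l})$ if $l\geq r$. A bracket of
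weight $w$ is a sum of such products of total order at most $w-1$.

Define $b_h$ like $b$, using the $X_j^h$, and put $\beta_h=b_h\circ\delta_h$.
Then $b_h\to b$ uniformly, $\|b_h\|_{C^l}=O(h^{-l})$, and (A1) holds because
$r\geq2$. The maps $b_h(x)$ are uniformly surjective. After choosing metrics,
any vector field $V$ can therefore be written as
\[
V=\beta_h(e),\qquad e=\delta_{1/h}\,b_h^T(b_hb_h^T)^{-1}V .
\]
If $\|V\|_{C^l}=o(h^{r-l})$ for $l\le l_0$, then $\|e\|_{C^l}=o(h^{-l})$ for
$l\le l_0$, so the $\beta_h$-derivatives of $e$ of order at most $l_0$ tend to
$0$. This applies, for every $l_0$, to $V=[\beta_hY,\beta_hZ]$ when the total
weight exceeds $r$, and gives (A2). It applies with $l_0=1$ to
$V=h^{d_j}(X_j-X_j^h)$, and gives (A3). Finally it applies with $l_0=0$ to
$V=(b-b_h)(\delta_hZ)$. Thus $b(x)\delta_h=\beta_h(x)(1+o(1))$, and the two
cones coincide.
\end{proof}

\subsection{Lifting}

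We fix an asymptotic action. Let $\Phi_g=\Phi_g^h$ be the time-one flow of
$\beta_h(g)$, and put $\Theta_x(g)=\Phi_g(x)$. By (A1), $\Phi_g\to\mathrm{id}$
in $C^1$, locally uniformly in $g$.

\begin{lemma}\label{lem_lift}
On each compact subset of $G$ and for $h$ small, there are vector fields
$Z^L$ and $Z^R$, linear in $Z\in\fg$ and depending on $(x,h)$, such that
\begin{equation}\label{eq_lift}
d\Theta_x(Z^L)=\beta_h(\Theta_x(g))Z,\qquad
d\Theta_x(Z^R)=d\Phi_g\,\beta_h(x)Z .
\end{equation}
They converge respectively to the left- and right-invariant fields defined by
$Z$. The convergence is uniform in $x$, and holds with all derivatives in $g$
and all $\beta_h$-derivatives in $x$. The cone $\cT$ is closed and invariant
under the coadjoint action.
\end{lemma}

\begin{proof}
Put $x_s=\Phi_{sg}x$ and solve
$\dot E_s=-\big(\ad g+e_h(x_s)(g,\cdot)\big)E_s$ with $E_0=1$. By (A2), the
derivative of $(d\Phi_{sg})^{-1}\beta_h(x_s)E_s$ vanishes. So
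\begin{equation}\label{eq_E}
d\Phi_{sg}\,\beta_h(x)=\beta_h(x_s)E_s .
\end{equation}
Variation of constants then gives
\[
d\Theta_x(g)Z=\int_0^1d\Phi_{(1-s)g}\,\beta_h(x_s)Z\,ds
=d\Phi_g\,\beta_h(x)JZ,\qquad J=\int_0^1E_s^{-1}ds .
\]
These formulae express a derivative of order $l$ of $e_h(x_s)$, of the kind in
the statement, through $\beta_h$-derivatives of $e_h$ and derivatives of $E$ of
order $<l$. By induction and Gronwall's lemma, $E_s\to e^{-s\ad g}$ with all
such derivatives. Hence $J$ tends to the invertible matrix
$(e^{\ad g}-1)/\ad g$, which is the right Maurer--Cartan form. We take
$Z^R=J^{-1}Z$ and $Z^L=J^{-1}E_1^{-1}Z$.

The cone is closed by diagonal extraction. By \eqref{eq_E}, transporting
$(x_k,\xi_k)$ by $\Phi_g$ replaces the limit $(x,\ell)$ by
$(x,\ell\circ e^{\ad g})$.
\end{proof}

By (F1), the image $\widehat\cT$ of $\cT$ in $M\times\Gh$ is closed. We call
$(x,\fh)$ a \emph{limit pair} if it is the limit of
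$(x_k,\ker\beta_{h_k}(x_k))$ for some $h_k\to0$, the subspaces converging in a
Grassmannian. The bracket of two fields vanishing at a point vanishes there,
so (A2) shows that $\fh$ is a subalgebra. Taking annihilators, we obtain
\begin{equation}\label{eq_pairs}
\cT=\bigcup_{(x,\fh)\text{ limit pair}}\{x\}\times\fh^\perp .
\end{equation}

\section{Semi-classical calculus}\label{sec_semi}

Here we work at a single scale. We quantise functions on $M\times G$, identify
the resulting $C^*$-algebra, and show that it contains the resolvents of the
vector fields.

\subsection{Quantisation}

For $f\in C_c(M\times G)$ we set
\[
\Op_h(f)u(x)=\int_Gf(x,g)\,u(\Phi^h_gx)\,dg ,
\]
and $\Op_h(f)=0$ for $h>h_0$. By Minkowski's inequality,
\begin{equation}\label{eq_L1}
\limsup_{h\to0}\|\Op_h(f)\|\le\int_G\sup_x|f(x,g)|\,dg .
\end{equation}
We say that $(a_h)$ has \emph{limit kernel} $f$ if $a_h=\Op_h(f_h)$ for small
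$h$, where the kernels $f_h$ are supported in a fixed compact set and converge
uniformly to $f$. In that case $\|a_h-\Op_h(f)\|\to0$. We write
$D_{j,h}=h^{d_j}X_j$, and $D_{I,h}$ for the corresponding products.

\begin{lemma}\label{lem_kernel}
\begin{enumerate}
\item If $(a_h)$ and $(a'_h)$ have limit kernels $f$ and $f'$, then
$(a_ha_h')$ and $(a_h^*)$ have limit kernels $f*f'$ and $f^*$, these operations
being performed in $g$. Non-negativity of the kernels $f_h,f_h'$ is preserved.
\item Let $f\in\cD(G)$. Then $\beta_h(Z)\Op_h(f)$ has limit kernel $Z\cdot f$.
Moreover $D_{I,h}\Op_h(f)$ has limit kernel $Y_I\cdot f$ for $|I|\le2$, and for
all $I$ if the $e_{j,h}$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\circ g'$ be the image of $g$ under the time-one flow of $(g')^L$. By
Lemma \ref{lem_lift}, $\Phi_{g'}\Theta_x(g)=\Theta_x(g\circ g')$, and
$g\circ g'\to gg'$ in $C^1_{loc}$, uniformly in $x$. So $g'\mapsto g\circ g'$
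is a diffeomorphism on any given ball when $h$ is small. For $g$ in a compact
set, this change of variable gives
\begin{equation}\label{eq_pull}
(a_h'u)(\Theta_xg)=\int_GK_{x,h}(g,g'')\,u(\Theta_xg'')\,dg'',
\qquad K_{x,h}(g,g'')\to f'(x,g^{-1}g''),
\end{equation}
uniformly and with bounded supports. Integrating against $f_h(x,g)$ gives the
product. The kernel of $a_h^*$ is $\overline{f_h(\Phi_gx,g^{-1})}$ times the
Jacobian of $\Phi_g$ at $x$. This proves (1).

For a smooth kernel $k$, the second identity in \eqref{eq_lift} and an
integration by parts give
\begin{equation}\label{eq_der}
\beta_h(Z)\Op_h(k)=\Op_h\big(\beta_h(Z)_xk-\dive_g(kZ^R)\big).
\end{equation}
By iteration, $\beta_h(Z_1)\cdots\beta_h(Z_l)\Op_h(f)$ has limit kernel
$Z_1\cdots Z_l\cdot f$. Part (2) now follows from (A3), since for $|I|\le2$ at
most one derivative falls on $e_{j,h}$.
\end{proof}

Let $\cQ$ be the $C^*$-algebra of bounded weakly measurable families
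$(a_h)_{h>0}$ of operators on $L^2(M)$, modulo those which are $o(1)$ in norm.
Its norm is $\limsup_{h\to0}\|a_h\|$. By \eqref{eq_L1} and Lemma
\ref{lem_kernel}, the map $f\mapsto[\Op_h(f)]$ extends to a $*$-homomorphism
\[
\Op:C(M;C^*(G))\longrightarrow\cQ .
\]
Let $\cB$ be its range. A family, or a matrix of families, is called
\emph{semi-classical} if its class belongs to $\cB$.

\subsection{The spectrum of $\cB$}

\begin{proposition}\label{prop_spec}
For $f\in C(M;C^*(G))$, we have
$\|\Op(f)\|=\sup_{(x,\pi)\in\widehat\cT}\|\pi(f(x))\|$.
\end{proposition}

Thus $\cB$ has spectrum $\widehat\cT$. A semi-classical family has a
\emph{symbol} $(x,\pi)\mapsto\pi(f(x))$ on $\widehat\cT$, which determines its
class.

By (F1) and \eqref{eq_pairs}, it suffices to show, for $f\in C_c(M\times G)$,
that $\|\Op(f)\|$ is the supremum of $\|\lambda_H(f(x))\|$ over the limit
pairs. Below, $|g|$ is the distance to the identity for a left-invariant
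Riemannian metric, and $B_R=\{|g|\le R\}$.

\begin{proof}[Proof of the upper bound]
This is a transference argument. Let $0<c'<c=\|\Op(f)\|$. Choose $h_k\to0$ and
smooth unit vectors $u_k$ such that $v_k=\Op_{h_k}(f)u_k$ satisfies
$\|v_k\|\to c$. Fix $\eta\in(0,1)$ and put $\varpi(g)=e^{-\eta|g|}$. This
function is integrable because $G$ has polynomial growth. Choose $R$ with
$c^2\int_{B_R}\varpi>c'^2\int_G\varpi$. Let $R_k\to\infty$ so slowly that the
Jacobians of $\Phi_g^{h_k}$, $g\in B_{R_k}$, tend to $1$ uniformly.

For large $k$ there is $x_k\in M$ such that $U_k=u_k\circ\Theta_{x_k}$ and
$V_k=v_k\circ\Theta_{x_k}$ satisfy
\[
\int_{B_R}\varpi|V_k|^2>c'^2\int_{B_{R_k}}\varpi|U_k|^2 ,
\]
because this inequality holds after integration over the base point. The last
integral is non-zero by \eqref{eq_pull}, and we normalise it to $1$. After
extraction, $(x_k,\ker\beta_{h_k}(x_k))$ tends to a limit pair $(x,\fh)$, and
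$U_k\rightharpoonup U$ in $L^2_{loc}(G)$. By \eqref{eq_pull}, $V_k$ converges
pointwise and boundedly on $B_R$ to
\[
V(g)=TU(g):=\int f(x,g')U(gg')\,dg' .
\]
Hence $\int\varpi|U|^2\le1$ and $\int\varpi|V|^2\geq c'^2$.

If $Z_k\in\ker\beta_{h_k}(x_k)$, then $Z_k^RU_k=0$ by \eqref{eq_lift}. Since
these fields converge in $C^1_{loc}$ when $Z_k$ converges, $U$ is left
$H$-invariant. So $U$ and $V$ are functions on $H\backslash G$, and the two
integrals become integrals over $H\backslash G$ with the weight
$\varpi_H(Hg)=\int_H\varpi(zg)\,dz$. Right translation by $g'$ changes
$\varpi_H$ by a factor between $e^{-\eta|g'|}$ and $e^{\eta|g'|}$. Therefore
\[
\|\varpi_H^{1/2}TU-T(\varpi_H^{1/2}U)\|_{L^2(H\backslash G)}\le C_f\,\eta .
\]
On $L^2(H\backslash G)$, the operator $T$ is equivalent to $\lambda_H(f(x))$.
Thus $c'\le\|\lambda_H(f(x))\|+C_f\eta$, and we let $\eta\to0$ and $c'\to c$.
\end{proof}

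\begin{proof}[Proof of the lower bound]
Let $(x_k,\fh_k)\to(x,\fh)$, with $\fh_k=\ker\beta_{h_k}(x_k)$. We shall
produce functions whose correlations converge to a Haar measure of $H$.

Embed $M$ in a Euclidean space. A vector field with Lipschitz constant $l<1$
has no non-constant orbit $y(t)$ of period $1$ (compare \cite{Yo}). Indeed
$\int_0^1\dot y=0$, so
$\sup|\dot y|\le\sup|\dot y(t)-\dot y(s)|\le l\sup|\dot y|$. By (A1), there are
therefore $R_k\to\infty$ such that, for $g\in B_{R_k}$, the map $\Phi_g^{h_k}$
fixes $x_k$ only if $g\in\fh_k$.

Fix $p$ with $2p>\dim M+\dim G$, and consider
\[
u_k(y)=c_k(\eps^2+|y-x_k|^2)^{-p},\qquad
d\mu_k=u_k(y)\,u_k(\Phi_g^{h_k}y)\,dy\,dg .
\]
Let $F_k$ be the part of $M\times B_{R_k}$ at distance at least $1/k$ from
$\{x_k\}\times\fh_k$. On $F_k$, the points $y$ and $\Phi_gy$ cannot both be
close to $x_k$. For fixed $k$, we thus have $\mu_k(F_k)\le Cc_k^2\eps^{-2p}$.
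On the other hand, the region $|y-x_k|\le\eps$, $|g|\le\eps$ has mass at least
$C^{-1}c_k^2\eps^{\dim M+\dim G-4p}$. So we can choose $\eps=\eps_k$ such that
\begin{equation}\label{eq_tail}
\mu_k(F_k)\le k^{-1}\mu_k(M\times B_1).
\end{equation}
We fix a non-zero $f_0\geq0$ in $C_c(G)$ and choose $c_k>0$ such that
$\|\Op_{h_k}(f_0)u_k\|=1$.

Given a compact set $K\subset G$, take $f_1\geq0$ in $C_c(G)$ with
$f_0^**f_1*f_0\geq2$ on $K$. By Lemma \ref{lem_kernel}, the kernel of
$\Op_h(f_0)^*\Op_h(f_1)\Op_h(f_0)$ is non-negative, and at least $1$ on
$M\times K$ for small $h$. Hence $\mu_k(M\times K)\le\|\Op_{h_k}(f_1)\|$ for
large $k$. After extraction, $\mu_k$ converges vaguely to a measure $\mu$, and
\begin{equation}\label{eq_mu}
(a_{h_k}u_k,u_k)\to\int f'\,d\mu
\quad\text{whenever $(a_h)$ has limit kernel $f'$.}
\end{equation}
In particular $\int f_0^**f_0\,d\mu=1$. By \eqref{eq_tail}, $\mu$ is supported
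in $\{x\}\times H$.

Let $Z_k\in\fh_k$ tend to $Z\in\fh$. The field $\beta_{h_k}(Z_k)$ vanishes at
$x_k$ and tends to $0$ in $C^1$. The formula for $u_k$ then gives
$|\beta_{h_k}(Z_k)^*u_k|\le o(1)\,u_k$ pointwise. Applying \eqref{eq_mu} to
$\beta_{h_k}(Z_k)\Op_{h_k}(f')$, we get $\int Z\cdot f'\,d\mu=0$ for all
$f'\in\cD(G)$. So $\mu$ is a non-zero Haar measure on $\{x\}\times H$.

For $f'\in C_c(G)$, put $f'_H(gH)=\int_Hf'(gz)\,d\mu(z)$. Then
$\int f'^**f'\,d\mu=\|f'_H\|^2$ in $L^2(G/H)$, and \eqref{eq_mu} yields
\[
\|\Op_{h_k}(f')u_k\|\to\|f'_H\|,\qquad
\|\Op_{h_k}(f)\Op_{h_k}(f')u_k\|\to\|\lambda_H(f(x))f'_H\| .
\]
The functions $f'_H$ are dense, so $\|\lambda_H(f(x))\|\le\|\Op(f)\|$.
\end{proof}

\subsection{Resolvents and dilations}

Put $X_0=1$, $d_0=1$ and $Y_0=0$. Let
\[
D_h=(h^{d_j}X_j)_{0\le j\le n},\qquad L_h=D_h^*D_h,\qquad R_h=(1+L_h)^{-1}
\qquad(h>0),
\]
where the column $D_h$ is the closure of its restriction to smooth functions.
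Then $\Lambda=L_1^{1/2}$. We denote by $H^s_X$ the Hilbert space with norm
$\|\Lambda^su\|$. The domain of $D_h$ is $H^1_X$.

\begin{lemma}\label{lem_poincare}
For every compact $K\subset G$ there is $C$ such that, for $0<\eps\le1$,
$h\le h(\eps)$ and $u\in H^1_X$,
\[
\int_K\|u\circ\Phi^h_{\delta_\eps g}-u\|^2\,dg\le C\eps^2\|D_hu\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat a neighbourhood of a point $g_0$, and $u$ smooth. Since
the $Y_j$ generate $\fg$, some map
$t\mapsto e^{t_1Y_{i_1}}\cdots e^{t_lY_{i_l}}$ takes the value $g_0$ at a point
where it is a submersion \cite{Su}. Freezing some of the variables, we obtain a
diffeomorphism $\psi$ from a closed ball $B$ onto a neighbourhood of $g_0$.

By (A3) and Lemma \ref{lem_lift}, the field
$(Y_j+e_{j,h}\circ\Theta_x)^L$ is $\Theta_x$-related to $D_{j,h}$ and tends to
$Y_j$ in $C^1_{loc}$. For fixed $\eps$, there are therefore fields tending to
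$Y_j$ in $C^1_{loc}$ which are $(\Theta_x\circ\delta_\eps)$-related to
$D_{j,\eps h}$. Using their flows in the definition of $\psi$ gives maps
$\psi_{x,h}\to\psi$ in $C^1(B)$, uniformly in $x$. They satisfy
$\Theta_x(\delta_\eps\psi_{x,h}(t))=F_t(x)$, where $F_t$ is the same
composition of flows of the $D_{j,\eps h}$.

For $h\le h(\eps)$, the image of $\psi_{x,h}$ contains a neighbourhood $O$ of
$g_0$ and its Jacobian is at most $C$, with $O$ and $C$ depending only on
$\psi$. So
\[
\int_O|u(\Phi_{\delta_\eps g}x)-u(x)|^2dg\le C\int_B|u(F_tx)-u(x)|^2dt .
\]
We integrate in $x$. Telescoping gives
$\|u\circ F_t-u\|\le C\|D_{\eps h}u\|\le C\eps\|D_hu\|$.
\end{proof}

For $f\in\cD(G)$ with $\int f=1$, the lemma gives
\begin{equation}\label{eq_poincare}
\|(\Op_h(f^{(\eps)})-1)u\|\le C\eps\|D_hu\|\qquad(h\le h(\eps)).
\end{equation}

\begin{remark}\label{rem_rellich}
Suppose that $\beta_h(x)$ is onto, for small $h$, on the support of
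$\phi\in C(M)$. Then $\Theta_x$ is a submersion on the support of $f$, so
$\phi\Op_h(f)$ is compact. Since $\|D_hu\|\le h\|\Lambda u\|$ for $h\le1$,
\eqref{eq_poincare} shows that $\phi\Lambda^{-1}$ is compact. In particular,
$\Lambda^{-1}$ is compact in case (c).
\end{remark}

\begin{proposition}\label{prop_res}
\begin{enumerate}
\item The families $R_h$ and $D_{j,h}R_h$ are semi-classical, with symbols
$(1+\pi(\cL))^{-1}$ and $\pi(Y_j)(1+\pi(\cL))^{-1}$.
\item The map $\Op$ does not depend on the choice of the asymptotic action of
$G$.
\item If $(a_h)$ is semi-classical with symbol $a(x,\pi)$, then $(a_{sh})$ is
semi-classical with symbol $a(x,s\cdot\pi)$. The set $\widehat\cT$ is invariant
under dilations.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $X_j^*=-X_j-\dive X_j$, Lemma \ref{lem_kernel} gives
$(1+L_h)\Op_h(f)=\Op_h((1+\cL)\cdot f)+o(1)$ for $f\in\cD(G)$. The operators
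$R_h$ and $D_hR_h$ are contractions, so
\begin{align*}
R_h\Op_h((1+\cL)\cdot f)&=\Op_h(f)+o(1),\\
D_{j,h}R_h\Op_h((1+\cL)\cdot f)&=\Op_h(Y_j\cdot f)+o(1).
\end{align*}
Let $a_h$ be $R_h$ or $D_{j,h}R_h$. By density, $[a_h]\Op(C^*(G))\subset\cB$.
The adjoint of \eqref{eq_poincare} gives
$\|R_h^{1/2}(\Op_h(f^{(\eps)})^*-1)\|\le C\eps$, and $a_h$ is a contraction
times $R_h^{1/2}$. So $[a_h]$ is within $C\eps$ of $\cB$ for every $\eps$, and
belongs to $\cB$. The two identities then determine the symbols.

(2) Put $f_t=f(e^{-tY_j}\,\cdot)$. By Lemma \ref{lem_kernel}, the derivative in
$t$ of $e^{-tD_{j,h}}\Op_h(f_t)$ is $o(1)$, locally uniformly. Hence
$\Op(f_t)=[e^{tD_{j,h}}]\Op(f)$, first for $f\in\cD(G)$ and then for
$f\in L^1(G)$. By (1), $\Op(\mathbf r)=[R_h]$. As the $e^{tY_j}$ generate $G$,
the $X_j$ determine $\Op$ on all left translates of $\mathbf r$, hence on
$C^*(G)$. Finally, $C(M)$ acts by multiplication.

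(3) The maps $\beta_{sh}\circ\delta_{1/s}$ form another asymptotic action for
the same fields. So (2) gives $\Op_{sh}(f)=\Op_h(f^{(s)})+o(1)$. In particular,
the kernel of $\Op$ is invariant under dilations.
\end{proof}

Thus $\alpha_s[a_h]=[a_{sh}]$ is a continuous action of $\bR^+$ on $\cB$, and
we can define
\[
\bS=\{(x,\pi)\in\widehat\cT:\pi\neq1\}/\bR^+ .
\]
We shall integrate semi-classical families $a_h(s)$ whose norms are dominated
by an integrable function of $s$ and whose classes are continuous in $s$. The
class of the integral is then the integral of the classes. To see this,
approximate the class by a step function of $s$ and use Fatou's lemma.

\section{Test operators and principal symbols}\label{sec_test}

In this section, we put the scales together. This yields an algebra of
operators of order $0$ whose symbols form a $C^*$-algebra with spectrum $\bS$.

\subsection{A resolution of the identity}

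We define the columns
\[
Q_h=\big(\sqrt{2d_j}\,D_{j,h}R_h\big)_{0\le j\le n},\qquad
q(\pi)=\big(\sqrt{2d_j}\,\pi(Y_j)(1+\pi(\cL))^{-1}\big)_{0\le j\le n}.
\]
The family $Q_h$ is semi-classical with symbol $q$. With
$S=\operatorname{diag}(s^{d_j})$, the resolvent identity reads
$R_{sh}-R_h=-(D_hR_{sh})^*(S^2-1)D_hR_h$. It implies
$-h\partial_hR_h=Q_h^*Q_h$ and, for $s$ near $1$,
\begin{equation}\label{eq_cont}
\|(Q_{sh}-Q_h)u\|\le C|s-1|\,\|Q_hu\| .
\end{equation}
Since $R_h\to1$ strongly as $h\to0$ and $\|R_h\|\le h^{-2}$, we obtain
\begin{equation}\label{eq_resol}
\int_t^\infty Q_h^*Q_h\,\frac{dh}h=R_t,\qquad
\int_0^\infty Q_h^*Q_h\,\frac{dh}h=1 .
\end{equation}
So $Wu=(Q_hu)_{h>0}$ is an isometry into $L^2(\bR^+;L^2(M)^{n+1})$. If
$\pi\in\Gh\setminus\{1\}$, then $\pi(\cL)$ is injective, and in the same way
$W_\pi v=(q(s\cdot\pi)v)_{s>0}$ is an isometry. We shall also use the
elementary bounds
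\begin{equation}\label{eq_elem}
\begin{gathered}
\|Q_sv\|\le C\|D_sv\|,\qquad \|D_sQ_s^*\|\le C,\qquad\|Q_s\|\le C\min(1,1/s),\\
\|D_sv\|\le(s/t)\|D_tv\|\quad(s\le t).
\end{gathered}
\end{equation}

\begin{definition}\label{def_test}
A bounded operator $A$ on $L^2(M)$ is a \emph{test operator} if
\begin{itemize}
\item[(T1)] $\|Q_sAQ_t^*\|\le C\,m(s/t)^\eps$ for some $C,\eps>0$ and all $s,t>0$;
\item[(T2)] for each $s>0$, the family $Q_hAQ_{sh}^*$ is semi-classical.
\end{itemize}
We denote the class of this family by $k_A(s)$, and the set of test operators
by $\Psi$.
\end{definition}

Every $\phi\in C^1(M)$ is a test operator. Indeed (T2) is clear. For $s\le1$ we
have $\|D_s\phi v\|\le C\|D_sv\|$, so \eqref{eq_elem} gives
$\|Q_s\phi Q_t^*\|\le Cs/t$ for $t\geq s$. For $1\le s\le t$ this norm is at
most $C/(st)$, and the case $t\le s$ follows by taking adjoints. Also
$\|Q_sR_1^{1/2}\|\le Cm(s)$, so $R_1\in\Psi$ and $k_{R_1}=0$.

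\subsection{The $C^*$-algebra of symbols and its spectrum}

By (T1) and \eqref{eq_cont}, $k_A$ is continuous and integrable. It is thus an
element of the crossed product $\cC=M_{n+1}(\cB)\rtimes_\alpha\bR^+$.

\begin{proposition}\label{prop_symbol}
\begin{enumerate}
\item $\Psi$ is a $*$-algebra and $A\mapsto k_A$ is a $*$-homomorphism. Its
range is dense in $\Sigma=k_1\cC k_1$, where $k_1$ is the image of the identity.
\item For $A\in\Psi$ and $(x,\pi)\in\widehat\cT$ with $\pi\ne1$, there is a
unique bounded operator $\sigma_A(x,\pi)$ on $\cH_\pi$ such that, for all
$s,t>0$, the symbol of $Q_{sh}AQ_{th}^*$ at $(x,\pi)$ is
$q(s\cdot\pi)\sigma_A(x,\pi)q(t\cdot\pi)^*$. It is unchanged when $\pi$ is
dilated.
\item $\Sigma$ is separable and of type I. Its irreducible representations are
the maps $k_A\mapsto\sigma_A(x,\pi)$, and this identifies its spectrum with
$\bS$.
\end{enumerate}
\end{proposition}

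We call $\sigma_A$ the \emph{principal symbol} of $A$. For instance,
$\sigma_\phi=\phi(x)$ and $\sigma_{R_1}=0$.

\begin{proof}
By \eqref{eq_resol},
\[
Q_hABQ_{th}^*=\int_0^\infty(Q_hAQ_{sh}^*)(Q_{sh}BQ_{th}^*)\,\frac{ds}s .
\]
So $AB$ satisfies (T1) with a smaller exponent, and
$k_{AB}(t)=\int k_A(s)\,\alpha_s(k_B(t/s))\,ds/s$. Similarly
$k_{A^*}(s)=\alpha_s(k_A(1/s))^*$. These are the operations of $\cC$. In
particular $k_1$ is a projection and $k_A\in\Sigma$.

The elements $k(s)=\chi(s)[a_h]$, with $\chi\in C_c(\bR^+)$ and $(a_h)$
semi-classical, span a dense subspace of $\cC$. Given such an element, put
$(\mathbf kv)(h)=a_h\int\chi(s)v(sh)\,ds/s$ and $A=W^*\mathbf kW$. The same
computation, using (T1) for the identity, gives $A\in\Psi$ and $k_A=k_1kk_1$.
This proves (1).

The algebra $\cC$ is a quotient of
$M_{n+1}(\bC)\otimes C(M)\otimes C^*(G\rtimes\bR^+)$, so it is of type I. Its
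irreducible representations which are trivial on $G$ annihilate $k_1$, because
$q(1)=0$. By (F3), the others are parametrised by $\bS$. They act on
$L^2(\bR^+;\cH_\pi^{n+1})$ by
\[
(\Ind_{x,\pi}(k)v)(s)=\int_0^\infty k(t/s)(x,s\cdot\pi)\,v(t)\,\frac{dt}t .
\]
Now $\Ind_{x,\pi}(k_1)=W_\pi W_\pi^*\neq0$. Hence
$\Ind_{x,\pi}(k_A)=W_\pi\sigma_AW_\pi^*$ for a unique $\sigma_A$. Comparing the
continuous integral kernels gives (2). The irreducible representations of the
corner $k_1\cC k_1$ are the non-zero compressions of those of $\cC$, and
inequivalent ones remain inequivalent. This gives (3).
\end{proof}

\subsection{Example: Riesz transforms}

Assume here that all the weights are $1$, so that $L_h=h^2\Lambda^2$. We call
an order $\nu\geq1$ \emph{admissible} if $\nu=1$ or if the $e_{j,h}$ vanish.
Thus all orders are admissible in cases (a) and (b).

\begin{proposition}\label{prop_riesz}
If $|I|=\nu$ is admissible, then $X_I\Lambda^{-\nu}$ is a test operator, with
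principal symbol $\pi(Y_I)\pi(\cL)^{-\nu/2}$. The operator $\Lambda^{-1}$ is a
test operator with symbol $0$.
\end{proposition}

Even for $\nu=1$, condition (T1) requires more regularity than the definition
of $\Lambda$ provides. We obtain it by an iteration in the manner of
Campanato.

\begin{lemma}\label{lem_reg}
Let $\nu$ be admissible, and put $|u|_t=\|(1+L_t)^\nu u\|$. For $|I|\le\nu$,
$\theta\in\{0,1/4\}$ and $0<t\le1$,
\[
\|\Lambda^\theta X_Iu\|\le Ct^{-|I|-\theta}|u|_t\qquad(u\in H^{2\nu}_X).
\]
\end{lemma}

\begin{proof}
Fix $\varrho=4^{-\nu-2}$. There is $f\in\cD(G)$ such that
\[
\sup_\pi\|(1-\pi(f))(1+\pi(\cL))^{-\nu}\|<\varrho^{2\nu},\qquad
\sup_\pi\|\pi(\cL^\nu\cdot f)(1+\pi(\cL))^{-\nu}\|<2 .
\]
Indeed, the heat kernel at a small time has these properties, and we
approximate it in the Schwartz topology. Put $S_t=\Op_t(f)$. By Lemma
\ref{lem_kernel} and Propositions \ref{prop_spec} and \ref{prop_res}, there is
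$t_0>0$ such that, for $t\le t_0$ and $|J|\le2\nu$,
\[
\|(1-S_t)u\|\le\varrho^{2\nu}|u|_t,\qquad
\|L_t^\nu S_tu\|\le2|u|_t,\qquad
\|X_JS_t\|\le Ct^{-|J|}.
\]
Here $S_t$ preserves smooth functions, so the domain statements follow by
closure. For $v=(1-S_t)u$ we deduce
\[
|v|_{\varrho t}\le2^\nu\big(\|v\|+\varrho^{2\nu}\|L_t^\nu v\|\big)
\le2^{\nu+2}\varrho^{2\nu}|u|_t=\varrho^{2\nu-1/2}|u|_t .
\]
Iterating at the scales $\varrho^lt$, we obtain $u=\sum_{l\geq0}w_l$ with
\[
\|X_Jw_l\|\le C(\varrho^lt)^{-|J|}\varrho^{(2\nu-1/2)l}|u|_t\qquad(|J|\le2\nu).
\]
Since $|I|+1\le2\nu$, interpolation between $L^2$ and $H^1_X$ gives the same
bound for $\Lambda^\theta X_Iw_l$, with $|I|+\theta$ in place of $|J|$. The
series converges because $|I|+\theta<2\nu-1/2$. For $t_0\le t\le1$, the norms
$|\cdot|_t$ are uniformly equivalent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_riesz}]
Let $A=X_I\Lambda^{-\nu}$ and $\Pi_i=1_{[2^i,2^{i+1})}(\Lambda)$, $i\geq0$.
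Lemma \ref{lem_reg} gives $\|\Pi_iA\Pi_l\|\le C2^{-(i-l)/4}$ for $i\geq l$. It
also gives $\|X_I^*\Pi_i\|\le C2^{\nu i}$, hence
$\|\Pi_iA\Pi_l\|\le C2^{-\nu(l-i)}$ for $i\le l$. So $A$ is bounded, by Schur's
test. Since $\|Q_s\Pi_i\|\le Cm(2^is)$, it satisfies (T1). So does
$\Lambda^{-1}$, and $Q_h\Lambda^{-1}=O(h)$.

Let $f\in\cD(G)$ and $\chi\in C_c(\bR^+)$. By Lemma \ref{lem_kernel} and the
functional calculus of $R_h$, the family
\[
\Op_h(f)^*A\,\chi(h\Lambda)
=\big(h^\nu X_I^*\Op_h(f)\big)^*\,(h\Lambda)^{-\nu}\chi(h\Lambda)
\]
is semi-classical, with symbol
$\pi(f)^*\pi(Y_I)\pi(\cL)^{-\nu/2}\chi(\pi(\cL)^{1/2})$. Let $f$ run through an
approximate identity and let $\chi$ increase to $1$. This shows first that
$\pi(Y_I)\pi(\cL)^{-\nu/2}$ has norm at most $\|A\|$. Moreover,
$Q_{sh}\Op_h(f)^*$ and $\chi(h\Lambda)Q_{th}^*$ converge in $\cQ$ to $Q_{sh}$
and $Q_{th}^*$. This gives (T2) and the symbol.
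\end{proof}

\subsection{Example: singular integrals}

The weights are again arbitrary.

\begin{proposition}\label{prop_sing}
Assume that $\beta_h=O(h)$ in $C^\infty$, and let $f\in\cD(M\times G)$ satisfy
$\int f(x,g)\,dg=0$ for all $x$. For $h_1$ small, the weak integral
$A=\int_0^{h_1}\Op_h(f)\,dh/h$ is a test operator, and
$\sigma_A(x,\pi)=\int_0^\infty(s\cdot\pi)(f(x))\,ds/s$.
\end{proposition}

\begin{proof}
Let $a_h$ be $\Op_h(f)$ or its adjoint. Its kernel is bounded in
$\cD(M\times G)$ and has mean $O(h)$ in $g$. So $\|D_ha_h\|\le C$ by
\eqref{eq_der}, and $\|a_hu\|\le C\|D_hu\|$ by Lemma \ref{lem_poincare}. By
\eqref{eq_elem}, $\|Q_sa_h\|\le Cm(s/h)$, and therefore
\[
\|Q_s\Op_h(f)Q_t^*\|\le C\,m(s/h)^{1/2}m(t/h)^{1/2}.
\]
The integral of the right-hand side in $h$ is at most $Cm(s/t)^{1/3}$. With
\eqref{eq_resol} and Schur's test, this gives the weak convergence of both
integrals, the boundedness of $A$, and (T1). Condition (T2) and the symbol
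follow by integrating $Q_h\Op_{sh}(f)Q_{th}^*$ in $s$.
\end{proof}

\section{Defect measures}\label{sec_main}

We now prove that defect measures exist and that every measure on $\bS$ is one
of them. We then show that the hypotheses cannot be removed.

\subsection{Main result}

\begin{theorem}\label{thm_main}
Let $X_1,\dots,X_n$ be weighted vector fields on a compact manifold $M$.
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}, or more generally that they admit an
asymptotic action of a graded group. Let $N\in\bN$.
\begin{enumerate}
\item Let $(u_k)$ be bounded in $L^2(M)^N$ and converge to $u$ in $H_X^{-1}$.
There are a subsequence and a positive trace-class-valued measure
$\Gamma d\gamma$ on $\bS$, with $\Gamma(x,\dot\pi)$ acting on $\cH_\pi^N$, such
that along the subsequence
\begin{equation}\label{eq_main}
\lim\big(A(u_k-u),u_k-u\big)=\int_\bS\tr(\sigma_A\Gamma)\,d\gamma
\qquad\text{for all }A\in M_N(\Psi).
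\end{equation}
The subsequence determines $\Gamma d\gamma$, which we call its MDM.
\item Every positive trace-class-valued measure on $\bS$ is the MDM of such a
sequence, with $u=0$.
\end{enumerate}
\end{theorem}

Part (2), applied to $A^*A$, gives $\|\sigma_A(x,\pi)\|\le\|A\|$. So the symbol
and \eqref{eq_main} extend to the norm closure $\overline\Psi$, which contains
$C(M)$.

Taking $A=R_1$ shows that convergence in $H^{-1}_X$ is necessary for
\eqref{eq_main}. Under H\"ormander's condition it is the same as weak
convergence, by Remark \ref{rem_rellich}. In general, the theorem applies to
the high-frequency part $(1-R_{t_k})u_k$, $t_k\to0$, of any bounded sequence,
since $\|\Lambda^{-1}(1-R_t)\|\le t$ for $t\le1$.

We write the proofs for $N=1$. For general $N$, one tensors the Hilbert spaces
with $\bC^N$ and the algebras with $M_N(\bC)$, which changes neither their
spectra nor their type. We fix a sequence $(A_i)$ in $\Psi$ such that the
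$k_{A_i}$ are dense in $\Sigma$.

\begin{proof}[Proof of Part (1)]
We may assume $u=0$. Fix a free ultrafilter on $\bN$. Consider the bounded
sequences $(v_k)$ in $L^2(\bR^+;L^2(M)^{n+1})$ such that
$\|1_{h>t}\,v_k\|\to0$ for every $t>0$. Let $\mathcal K$ be their Hausdorff
completion for the limit of the inner products along the ultrafilter.

The algebra $M_{n+1}(\cB)$ acts on $\mathcal K$ by $v_k(h)\mapsto a_hv_k(h)$.
The group $\bR^+$ acts unitarily by $(\tau_sv_k)(h)=v_k(sh)$, and
$\tau_sa\tau_s^{-1}=\alpha_s(a)$. The vectors at which $\tau$ is continuous form
a closed invariant subspace, which therefore carries a representation of
$\cC$. By \eqref{eq_resol},
\[
\|1_{h>t}Wu_k\|^2=(R_tu_k,u_k)\le C_t\|\Lambda^{-1}u_k\|^2\to0 .
\]
So $\xi=(Wu_k)$ defines a vector of $\mathcal K$. It lies in this subspace by
\eqref{eq_cont}. Let $\omega$ be the positive functional that $\xi$ defines on
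$\cC$.

For $A\in\Psi$, \eqref{eq_resol} gives
\[
(Au_k,u_k)=\int_0^\infty\!\!\int_0^\infty
\big(Q_hAQ_{sh}^*\,Q_{sh}u_k,\,Q_hu_k\big)\,\frac{dh}h\,\frac{ds}s .
\]
As functions of $s$, the inner integrals are dominated by $Cm(s)^\eps$ and are
equicontinuous, by (T1) and \eqref{eq_cont}. We can thus pass to the limit
along the ultrafilter:
\begin{equation}\label{eq_ultra}
\lim(Au_k,u_k)=\int_0^\infty(k_A(s)\tau_s\xi,\xi)\,\frac{ds}s=\omega(k_A).
\end{equation}

Now extract a subsequence along which every $(A_iu_k,u_k)$ converges. For this
subsequence, the restriction of $\omega$ to $\Sigma$ does not depend on the
ultrafilter. So \eqref{eq_ultra} is an ordinary limit for every $A\in\Psi$.
Proposition \ref{prop_symbol} and (F4) give the existence and the uniqueness of
$\Gamma d\gamma$.
\end{proof}

\begin{remark}\label{rem_group}
Let us recover the existence theorem of \cite{FF}. Let $(Y_j)$ be a homogeneous
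basis of the Lie algebra of a graded group $G$, viewed as left-invariant
fields. Let $\chi\in\cD(G)$ be real and equal to $1$ near the closure of a
bounded open set $\Omega$. On the sphere $M=G\cup\{\infty\}$, put
$X_j=\chi^{d_j}Y_j$ and $\beta_h(Y_j)=h^{d_j}X_j$. Then (A2) holds with
\[
e_h(Y_i,Y_j)=d_jh^{d_i}\chi^{d_i-1}(Y_i\chi)Y_j-d_ih^{d_j}\chi^{d_j-1}(Y_j\chi)Y_i .
\]
Over $\Omega$, the fibre of $\bS$ is $(\Gh\setminus\{1\})/\bR^+$. Weakly null
sequences supported in $\Omega$ tend to $0$ in $H^{-1}_X$, by Remark
\ref{rem_rellich}.

By \cite[\S\S2.7, 4.3]{FF}, the principal symbol of $A\in\Psi^0_{cl}(\Omega)$
has convolution kernel $c(x)\delta_0+\mathrm{p.v.}\,\kappa_x$, where $\kappa_x$
is smooth away from $0$, homogeneous and of mean zero. Put
$f(x,g)=\kappa_x(g^{-1})\eta(\|g\|)$, where $\|\cdot\|$ is a smooth symmetric
quasi-norm and $\eta\in\cD(\bR^+)$ has integral $1$. The lower order terms and
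the smooth parts of the kernel give compact operators \cite[\S4.5]{FF}. So, on
$L^2(\Omega)$, $A$ equals $c+\int_0^{h_1}\Op_h(f)\,dh/h$ modulo a compact
operator. By Proposition \ref{prop_sing}, the two principal symbols agree, and
\eqref{eq_main} is the formula of \cite[Theorem 6.2]{FF}. The trivial
representation is not needed.
\end{remark}

\subsection{Consistency of the description}

The following proof is a variant of Glimm's description of limits of vector
states.

\begin{proof}[Proof of Part (2) of Theorem \ref{thm_main}]
Let $\cE$ be the set of states $\omega$ of $\Sigma$ for which there are unit
vectors $u_k$, tending to $0$ in $H^{-1}_X$, with $(Au_k,u_k)\to\omega(k_A)$
for all $A\in\Psi$. By Part (1), it suffices to check this limit on the $A_i$.
Hence $\cE$ is weak-$*$ closed, by diagonal extraction.

The set $\cE$ is convex. Indeed, let $(u_k)$ and $(u_k')$ realise $\omega$ and
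$\omega'$. Since $u_k'\rightharpoonup0$, we can replace $(u_k')$ by a
subsequence such that $(u_k,u_k')$, $(A_iu_k,u_k')$ and $(A_i^*u_k,u_k')$ tend
to $0$ for every $i$. Then $\sqrt t\,u_k+\sqrt{1-t}\,u_k'$, once normalised,
realises $t\omega+(1-t)\omega'$.

By the Krein--Milman theorem, it remains to realise the pure states. These are
the maps $k_A\mapsto(\sigma_A(x,\pi)v,v)$, with $(x,\dot\pi)\in\bS$ and
$\|v\|=1$.

Consider the states of $\cB+\bC1\subset\cQ$ of the form
$[a_h]\mapsto\lim(a_{h_k}u_k,u_k)$, with $h_k\to0$ and $\|u_k\|=1$. By
separability they form a weak-$*$ closed set, and a self-adjoint element on
which they are all non-negative is positive. Such a set contains every pure
state \cite[3.4.1]{Di}. So there are $h_k$ and $u_k$ such that
\[
(a_{h_k}u_k,u_k)\to(a(x,\pi)v,v)
\]
for every semi-classical family $(a_h)$ with symbol $a$.

For $0<\eps<1$, put $T_h=\int_\eps^{1/\eps}Q_{sh}^*Q_{sh}\,ds/s$, and let $T$
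be its symbol at $(x,\pi)$. Then $0\le T_h\le1$, so
$\limsup\|u_k-T_{h_k}u_k\|^2\le1-(Tv,v)$. For $A\in\Psi$, the family $T_hAT_h$
is semi-classical, with symbol $T\sigma_A(x,\pi)T$ at $(x,\pi)$. As $\eps\to0$,
$T$ tends strongly to $1$. It follows that
$(Au_k,u_k)\to(\sigma_A(x,\pi)v,v)$. The case $A=R_1$ shows that $u_k\to0$ in
$H^{-1}_X$.
\end{proof}

\subsection{Example: families without defect measures}

\begin{theorem}\label{thm_sharp}
On $(\bR/2\pi\bZ)^2$, let $X_1=\partial_x$ and $X_2=a(x)\partial_y$, with
weights $1$. In each of the classes
\begin{itemize}
\item[(i)] $a\in C^\infty$,
\item[(ii)] $a\in C^{r-2,1}$ and $|a|+|a^{(r-1)}|\geq c>0$ almost everywhere,
for a given $r\geq2$,
\end{itemize}
there is a function $a$ with the following properties. The operator
$\Lambda^{-1}$ is compact, and the $C^*$-algebra generated by the Riesz
transforms $T_j=X_j\Lambda^{-1}$ modulo compact operators is not of type I.
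\end{theorem}

This excludes Theorem \ref{thm_main} for any choice of group, and indeed for
any symbol algebra $\Sigma$ of type I. Suppose that there were
$\sigma_1,\sigma_2\in\Sigma$ such that every weakly null sequence of unit
vectors had a subsequence with $(p(T)u_k,u_k)\to\omega(p(\sigma))$, for some
state $\omega$ and all non-commutative $*$-polynomials $p$. Then the essential
norm of $p(T)$ would be at most $\|p(\sigma)\|$. The algebra in the theorem
would be a quotient of a subalgebra of $\Sigma$, hence of type I.

\begin{proof}
\emph{Step 1: the function $a$.} In case (i), let $F(s)=\cos s$,
$\zeta(x)=\exp(-|x|^{-1/2})$ and $\eps=1$. In case (ii), let $F$ be
$2\pi$-periodic with $F^{(r-1)}(s)=\operatorname{sign}\sin s$, and let
$\zeta(x)=x^{2r-2}$ and $\eps=2^{-r}$. Put
\[
V(s)=C+F(s)+\eps\cos(\sqrt2\,s),
\]
with $C$ so large that $V\geq1$. The function $V$ is Lipschitz and is not
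periodic. There are $\tau_k\to\infty$ with $V(\cdot+\tau_k)\to V$ uniformly.

Let $a(x)=\zeta(x)V(-1/x)$ near $0$, and extend $a$ to be positive elsewhere,
with the same regularity as $V$. In case (i), $a$ is smooth. In case (ii),
$a^{(r-1)}(x)=V^{(r-1)}(-1/x)+O(|x|)$ near $0$, and $|V^{(r-1)}|\geq1/2$ almost
everywhere. So $a$ is in the required class. The operator $\Lambda^{-1}$ is
compact, because the system is elliptic away from $x=0$ and
$\|u\|^2_{L^2(|x|<t)}\le Ct(\|u\|^2+\|\partial_xu\|^2)$.

\smallskip

\emph{Step 2: a representation.} On $L^2(\bR)$, put
\[
K=-\partial_s^2+V^2,\qquad \nabla_1=\partial_s,\qquad\nabla_2=iV,\qquad
\rho_j=\nabla_jK^{-1/2}.
\]
Let $x_k=-1/\tau_k$ and $h_k=\tau_k^{-2}$. Choose integers $\eta_k\to\infty$
with $h_k\eta_k\zeta(x_k)\to1$. Then $V_k(s)=h_k\eta_ka(x_k+h_ks)$ tends to $V$
locally uniformly.

We restrict to functions $e^{i\eta_ky}v(s)$ with $x=x_k+h_ks$, and identify
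this reducing subspace with $L^2(-\pi/h_k,\pi/h_k)\subset L^2(\bR)$. There
$T_j$ becomes $\rho_{j,k}=\nabla_{j,k}K_k^{-1/2}$, where $\nabla_{j,k}$ is
defined with $V_k$ and $K_k=h_k^2-\partial_s^2+V_k^2$ has periodic boundary
conditions.

For $w$ in the core $\cD(\bR)$ of $K$, we have $K_kw\to Kw$. So the resolvents
converge strongly, and $K_k^{1/2}w\to K^{1/2}w$. The $\rho_{j,k}$ are
contractions and $\rho_{j,k}K_k^{1/2}w=\nabla_{j,k}w\to\rho_jK^{1/2}w$. Hence
$\rho_{j,k}\to\rho_j$ strongly.

For the adjoints, take $v\in\cD(\bR)$ and $\eta>0$, and choose $w\in\cD(\bR)$
with $\|\nabla_j^*v-Kw\|<\eta$. Then $z_k=\nabla_{j,k}^*v-K_kw$ is supported in
a fixed compact set. Since $\|K_k^{-1/2}V_k\|\le1$, we have for large $k$
\[
\|\rho_{j,k}^*v-K_k^{1/2}w\|=\|K_k^{-1/2}z_k\|\le\|z_k/V_k\|\le2\eta .
\]
Likewise $\|\rho_j^*v-K^{1/2}w\|\le\eta$. So $\rho_{j,k}^*\to\rho_j^*$ strongly.

Since $\eta_k\to\infty$, bounded sequences in our subspaces are weakly null.
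Therefore $\|p(\rho)\|$ is at most the essential norm of $p(T)$, for every
$*$-polynomial $p$. Thus $T_j\mapsto\rho_j$ defines a representation of the
algebra in the statement. By (F4), it remains to show that it is irreducible
and that its image contains no non-zero compact operator.

\smallskip

\emph{Step 3: irreducibility.} Let $S$ and $S^*$ commute with $\rho_1$ and
$\rho_2$. As $\rho_2$ is a bijection from $L^2(\bR)$ onto $H^1(\bR)$, they
preserve $H^1(\bR)$ and commute there with
$B=\rho_1\rho_2^{-1}=-i\partial_s\circ V^{-1}$. Hence $S$ also commutes with
the formal adjoint $B'=-iV^{-1}\partial_s$.

We use the variable $t$ defined by $dt=V\,ds$ and the unitary map
$v\mapsto V^{-1/2}v$ onto $L^2(dt)$. Then $(B+B')/2$ becomes $-i\partial_t$,
and $B-B'$ becomes multiplication by $i\partial_t\log V$. So $S$ commutes with
the translations in $t$, and with multiplication by all the functions
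$\log V(t+t_0)-\log V(t)$, $t_0\in\bR$.

These continuous functions separate points. Otherwise
$\log V(t+t_1)-\log V(t)$ would be constant for some $t_1\neq0$. The constant
would be $0$ because $\log V$ is bounded, so $V$ would be periodic in $t$ and
hence in $s$. Thus $S$ is a multiplication operator commuting with
translations, that is, a scalar.

\smallskip

\emph{Step 4: absence of compact operators.} The formula
$K^{-1/2}=\frac2\pi\int_0^\infty(K+\lambda^2)^{-1}d\lambda$ and the resolvent
identity show that $\rho_1$ and $\rho_2$ depend continuously, in norm, on
$V\geq1$ in $L^\infty$. Let $U_k$ be the translation by $\tau_k$ in $s$. Then
$U_kAU_k^*\to A$ in norm for every $A$ in the $C^*$-algebra generated by
$\rho_1$ and $\rho_2$. If $A$ is compact, $U_kAU_k^*\to0$ strongly, so $A=0$.
\end{proof}

\section{Applications}\label{sec_app}

In this section, we study sequences subject to a differential constraint. We
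keep the hypotheses of Theorem \ref{thm_main}, with all the weights equal to
$1$. The order $\nu$ is admissible: it is arbitrary in cases (a) and (b), and
equal to $1$ in case (c).

\subsection{Localisation}

Let $P=\sum_{|I|\le\nu}X_I\circ a_I$, where the $a_I$ are continuous
$N'\times N$ matrices. Put
\[
p_0(x,\dot\pi)=\sum_{|I|=\nu}\pi(\cL)^{-\nu/2}\pi(Y_I)\otimes a_I(x).
\]

\begin{proposition}\label{prop_loc}
A positive trace-class-valued measure $\Gamma d\gamma$ on $\bS$ is the MDM of a
bounded sequence with $u_k\to0$ in $H^{-1}_X$ and $Pu_k\to0$ in $H_X^{-\nu}$ if
and only if $p_0\Gamma=0$ $\gamma$-almost everywhere.
\end{proposition}

\begin{proof}
We have $\Lambda^{-\nu}X_I=(X_I^*\Lambda^{-\nu})^*$. By Proposition
\ref{prop_riesz}, $B=\Lambda^{-\nu}P$ has entries in $\overline\Psi$ and symbol
$p_0$. For any sequence with MDM $\Gamma d\gamma$, \eqref{eq_main} gives
$\|Bu_k\|^2\to\int\tr(p_0\Gamma p_0^*)\,d\gamma$. This vanishes exactly when
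$p_0\Gamma=0$ almost everywhere. Part (2) of Theorem \ref{thm_main} provides
the sequence.
\end{proof}

\subsection{Compensated compactness}

On graded groups, a sufficient condition of the following kind is given in
\cite[Proposition 7.3]{FF}. Note that the kernel in (ii) is taken in the whole
space $\cH_\pi^N$.

\begin{theorem}\label{thm_comp}
Let $c$ be a continuous Hermitian $N\times N$ matrix on $M$. The following are
equivalent.
\begin{itemize}
\item[(i)] Whenever $(u_k)$ is bounded in $L^2(M)^N$, $u_k\to u$ in $H^{-1}_X$
and $Pu_k\to Pu$ in $H^{-\nu}_X$, we have, for all continuous $\phi\geq0$,
\[
\liminf_{k\to\infty}\int_M\phi\,(cu_k,u_k)_{\bC^N}\geq\int_M\phi\,(cu,u)_{\bC^N}.
\]
\item[(ii)] $(c(x)v,v)\geq0$ for all $(x,\dot\pi)\in\bS$ and all
$v\in\ker p_0(x,\dot\pi)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii). Since $u_k\rightharpoonup u$, we may suppose $u=0$. We pass to a
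subsequence which realises the lower limit and has an MDM. The limit is then
$\int\phi\tr(c\Gamma)\,d\gamma$. It is non-negative, because the range of
$\Gamma$ lies in $\ker p_0$ by Proposition \ref{prop_loc}.

Conversely, let $v\in\ker p_0(x,\dot\pi)$. We apply Proposition \ref{prop_loc}
to the Dirac mass at $(x,\dot\pi)$ with $\Gamma=v\otimes v^*$. Then (i), with
$\phi=1$, gives $(c(x)v,v)\geq0$.
\end{proof}

\subsection{Link with maximal estimates}

The same argument gives a criterion of Helffer--Nourrigat type. For smooth
H\"ormander fields, a more precise criterion, involving only smooth vectors, is
proved in \cite{AMY}. We do not address this refinement here; see \cite{Mo2}.

\begin{corollary}
Let $P=\sum_{|I|\le\nu}a_IX_I$, with continuous matrix coefficients. The
estimate
\[
\|\Lambda^\nu u\|\le C(\|Pu\|+\|u\|),\qquad u\in(H^\nu_X)^N,
\]
holds if and only if $\sum_{|I|=\nu}\pi(Y_I)\otimes a_I(x)$ is injective on
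$(\operatorname{Dom}\pi(\cL)^{\nu/2})^N$ for every $(x,\dot\pi)\in\bS$.
\end{corollary}

\begin{proof}
Put $B=P\Lambda^{-\nu}$. The estimate fails exactly when there are unit vectors
$w_k$ with $Bw_k\to0$ and $\Lambda^{-\nu}w_k\to0$. The last condition is
equivalent to $\Lambda^{-1}w_k\to0$. By Theorem \ref{thm_main}, such a sequence
exists if and only if $\sigma_B\Gamma=0$ for some non-zero measure
$\Gamma d\gamma$. This means that some $\sigma_B(x,\dot\pi)$ is not injective.
\end{proof}

\end{document}
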